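# An Exact Easy–Hard Transition for Linear Programming on Random K-SAT

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask when the linear programming (LP) relaxation of random $K$-SAT, at clause density $\alpha$, has a Boolean optimum. Simulations by Schawe, Bleim and Hartmann put the easy–hard transition of their best objective function at $\alpha\approx2.36$ for $K=3$ and $\alpha\approx3.60$ for $K=4$, and found no matching structural change. We build a new objective from the same data, the differences between positive and negative occurrence numbers. For every $K\ge3$ we prove that it has a sharp transition at a density $\alpha_K^*$. This is exactly the density at which implications in the partially assigned formula become critical. We show that $\alpha_3^*>3.2$, $\alpha_4^*>6$ and $\alpha_5^*>10.4$, and that polynomially bounded integer coefficients suffice throughout the easy phase. For $K=4$ and $5$ these values also exceed $5.54$ and $9.63$, which to our knowledge are the largest densities previously proved for any polynomial-time algorithm.

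## Introduction

The satisfiability threshold of random $K$-SAT has recently been determined for every $K\ge3$ [1]. Efficient algorithms are proved to work only at much lower densities. The unit clause rule succeeds with non-vanishing probability below [2]

$$\alpha_{\rm UC}=\frac{2^{K-1}}{K}\Big(\frac{K-1}{K-2}\Big)^{K-2}.$$

The shortest clause rule of Frieze and Suen [3] reaches $5.54$ for $K=4$ and $9.63$ for $K=5$, as tabulated in [4]. For $K=3$, greedy rules based on literal degrees reach $3.52$ [5,6]. For large $K$, Coja-Oghlan's algorithm reaches $(1-o_K(1))2^K\ln K/K$, without explicit bounds for small $K$ [7].

Less is known about LP. Gamarnik [8] studied the approximate feasibility of related random linear systems. Schawe, Bleim and Hartmann [9] added an objective function to the standard relaxation and measured how often the optimum is integral. Their best objective, satisfaction multiplicity maximization (SMM), gave the estimates quoted above. They asked whether better objectives can be designed, and which structural property governs such transitions. We know of no later LP objective with a higher transition point, nor of a proof of such a transition for $K\ge3$.

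Here we give a better objective and identify its structural transition. Several ingredients come from earlier work. The link between the relaxation and unit propagation is due to Blair, Jeroslow and Lowe [10]. Ordering variables by degree difference was introduced in [5,6], where degrees are updated during the run. An LP objective must fix the order in advance, and this leads to a single differential equation for all $K$. Our random clocks follow Janson and Luczak [11], and our repair step is modelled on the limited backtracking of [3]. No simulations are used.

## Models and Methods

### K-SAT and linear programming

The formula has $N$ variables and $M=\lfloor\alpha N\rfloor$ independent uniform clauses, each on $K\ge3$ distinct variables. Put $\mu=K\alpha/2$. We fix $K$ and $\alpha$ and let $N\to\infty$. The abbreviation w.h.p. means with probability tending to one, and $c,C$ denote positive constants.

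Write $x(l)=x_i$ for a positive literal $l$ of variable $i$, and $x(l)=1-x_i$ for a negative one. The relaxation is

$$x\in[0,1]^N,\qquad \sum_{l\in c_j}x(l)\ge1\quad\text{for every clause }c_j .$$

An objective *solves* the formula if its optimum is unique and integral.

### Objective functions

Let variable $i$ occur $d_i^+$ times positively and $d_i^-$ times negatively, and put $d_i=d_i^++d_i^-$. Up to a constant, SMM maximizes $\sum_i(d_i^+-d_i^-)x_i$. We keep the signs and the order of these coefficients but change their sizes.

Let $X_i=d_i^+-d_i^-+U_i$, with independent tie-breakers $U_i$ uniform on $(-\frac12,\frac12)$. The *preferred literal* $l_i$ is the positive one if $X_i>0$ and the negative one otherwise. The *rank* $r_i\in\{1,\dots,N\}$ increases with $|X_i|$. The *ranked majority* objective (RM) is

$$\max\ \sum_i R^{r_i}x(l_i),\qquad R=K^{2N}.$$

Its coefficients have polynomially many bits, so the LP is solvable in polynomial time.

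For a version with small coefficients, cut the variables into $L$ *levels* of nearly equal size, in order of decreasing rank. With independent $\xi_i$ uniform on $\{1,\dots,N\}$, the objective RM$_L$ is

$$\max\ \sum_{k=1}^L N^{5(L-k)}\sum_{i\text{ in level }k}\xi_i\,x(l_i).$$

### The branching ratio

Let $D$ be the difference of two independent Poisson variables of mean $\nu$, and let $\pi_k=P(D=k)$. Then $\pi_k=e^{-2\nu}I_k(2\nu)$, with $I_k$ the modified Bessel function, and

$$\pi_{k-1}-\pi_{k+1}=k\pi_k/\nu .\tag{1}$$

Let $f_\nu$ be the density of $D+U$, with $U$ an independent tie-breaker, and let $T_\nu(s)=P(D+U>s)$. For $0\le p<1$ and $s\ge0$ put

$$v=\mu p^{K-1},\qquad v'=\frac{dv}{dp},\qquad \nu=\mu-v,\qquad \lambda(p,s)=v'e^{-2v}\big(1-2T_\nu(s)\big).$$

As $s$ decreases from $\infty$, consider

$$(1-\lambda)\frac{dp}{ds}=-e^{-2v}f_\nu(s+1),\qquad p(\infty)=0.\tag{2}$$

The functions $f_\nu$ and $\partial_\nu f_\nu$ have a common integrable bound for $\nu\le\mu$. Hence (2) has a unique solution as long as $\lambda<1$.

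Call $\alpha$ *subcritical* if the solution reaches $s=0$ with $\lambda<1$ throughout. Let $\alpha_K^*$ be the supremum of the subcritical densities. Lemma 4 will identify $\lambda$ as the branching ratio of implications once all variables with $|X_i|>s$ have been treated.

### Exposing the formula

Let the $KM$ positions in the clauses, called *slots*, carry independent uniform literals. The formula is *proper* if no clause repeats a variable. This event has probability bounded away from zero, and conditioning on it gives random $K$-SAT.

We condition on all $(d_i^+,d_i^-,U_i)$. W.h.p. their empirical law converges to the product of two Poisson($\mu$) laws and the uniform law, and $\sum_ie^{d_i}\le CN$. We assume both properties. Each literal has one *copy* per occurrence, and the formula is a uniform bijection between copies and slots.

The following process reveals the bijection. It keeps a pointer $s$, initially $\infty$, and a queue of the false copies not yet placed.

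- **Decision.** If the queue is empty, lower $s$ to the largest $|X_i|$ of an unassigned variable. Make $l_i$ true and queue the opposite copies. If no variable is left, stop.
- **Step.** Otherwise take a copy from the queue and reveal its slot. If its clause now has only one empty slot, reveal the copy in that slot as well; this is a *pick*.
  - If the picked copy belongs to an unassigned variable, that variable is *forced*. Make the copy true and queue the opposite copies.
  - If the picked copy is in the queue, stop with a *conflict*.

On a proper formula this is unit propagation with decisions in rank order. A decision together with the steps following it is an *avalanche*.

Let $Q$ be the queue length, $W$ the number of empty slots, and $M_2$ the number of clauses with exactly two empty slots. The conditional mean number of copies queued in a step is

$$\hat\lambda=\frac{2M_2}{W}\cdot\frac{1}{W-1}\sum_{i\text{ unassigned}}2d_i^+d_i^- .$$

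## Results

**Theorem 1.** *Let $K\ge3$.*

*(a) If $\alpha<\alpha_K^*$, then RM solves the formula with probability bounded away from zero.*

*(b) If $\alpha>\alpha_K^*$, then w.h.p. no optimum of RM is integral.*

*(c) We have $\alpha_K^*>\alpha_{\rm UC}$ for every $K$. Moreover $\alpha_3^*>3.2$, $\alpha_4^*>6$ and $\alpha_5^*>10.4$.*

**Theorem 2.** *Let $K\ge3$ and $\alpha<\alpha_K^*$.*

*(a) An algorithm running in time $O(N\log N)$ finds a satisfying assignment w.h.p.*

*(b) For every large enough constant $L$, the objective RM$_L$ solves the formula with probability bounded away from zero. Its coefficients are integers of size at most $N^{5L}$.*

| $K$ | SMM, numerical [9] | $\alpha_{\rm UC}$ | previous proved algorithm | $\alpha_K^*$, proved here |
|---|---|---|---|---|
| 3 | 2.36 | 2.67 | 3.52 | $>3.2$ |
| 4 | 3.60 | 4.5 | 5.54 | $>6$ |
| 5 | – | 7.59 | 9.63 | $>10.4$ |

*Table 1. Transition points.*

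### LP and unit propagation

A *state* is a partial assignment $\sigma$ under which every clause is satisfied or has at least two unassigned literals. Giving the value $\frac12$ to the unassigned variables yields a feasible point $\hat\sigma$.

A clause with $K-1$ false literals is *critical*. For feasible $x$, put $y_i=|x_i-\sigma_i|$ on the assigned variables. The constraint of a critical clause whose true literal belongs to $i$ reads

$$y_i\le\sum_j y_j,\tag{3}$$

where $j$ runs over its other variables.

**Lemma 1.** *On a proper formula, if the process ends without conflict, its assignment is the unique optimum of RM. Otherwise no optimum is integral.*

*Proof.* Suppose it ends with the assignment $\sigma$. Iterating (3) bounds $y_i$, for forced $i$, by $K^N$ times the largest $y_j$ among earlier decisions. These decisions all have higher rank than $i$. So the objective value of $\sigma$ exceeds that of $x$ by at least

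$$(1-NK^N/R)\sum_{j\text{ decided}}R^{r_j}y_j ,$$

which is positive unless $y=0$.

Suppose instead that there is a conflict, and let $\sigma$ be the state before the last decision. A satisfying assignment $x$ must contradict some decision, and we let $l_k$ be the first one. Then $x$ agrees with $\hat\sigma$ on all variables of higher rank than $k$. Also $x(l_k)=0$ and $\hat\sigma(l_k)\ge\frac12$. Since $\frac12R^{r_k}>\sum_{r<r_k}R^r$, the point $\hat\sigma$ is better than $x$. ∎

### Location of the transition

Define $Y_\nu$ by $Y_\nu(T_\nu(s+1))=T_\nu(s)$ for real $s$, and put

$$\Phi_\nu(g)=2g+Y_\nu(g)-Y_\nu^{-1}(g).$$

Along the solution of (2) let $g=T_\nu(s+1)$. Using $\partial_\nu T_\nu(s)=T_\nu(s-1)-2T_\nu(s)+T_\nu(s+1)$, we obtain

$$\frac{dg}{dp}=e^{2v}-v'\big(1-\Phi_\nu(g)\big),\qquad \lambda=v'e^{-2v}\big(1-2Y_\nu(g)\big),\qquad g(0)=0.\tag{4}$$

By (1), for $P(D>k)\le g\le P(D\ge k)$,

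$$\Phi_\nu(g)=2g+\pi_k+\pi_{k+1}+\frac k\nu\big(g-P(D>k)\big).\tag{5}$$

Thus $\Phi_\nu$ is concave, and it increases on $[0,\frac12]$. Since $f_\nu$ is non-increasing on $[0,\infty)$, we have $2g\le\Phi_\nu(g)\le2Y_\nu(g)$ along the solution.

**Lemma 2.** *The functions $Y_\nu$ and $\Phi_\nu$ are non-increasing in $\nu$. The solution of (2) has $p<\frac12$. Every density below a subcritical density is subcritical.*

*Proof.* The sequence $\pi_k$ is log-concave, being a convolution of log-concave sequences. By the Neyman–Pearson lemma, $Y_\nu(g)$ is therefore the best power of a level-$g$ test of $D+U$ against $D+U+1$. Increasing $\nu$ adds independent noise, which cannot raise this power. This proves the first claim.

The quantity $u=e^{-2v}(1-2g)$ is positive and starts at $1$. By (4) and $\Phi_\nu\ge2g$ it satisfies $du/dp\le-2$. This proves the second claim.

For the third, use $v$ as the independent variable. Then (4) becomes

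$$\frac{dg}{dv}=h_\mu(v)-1+\Phi_{\mu-v}(g),\qquad \lambda=\frac{1-2Y_{\mu-v}(g)}{h_\mu(v)},$$

where $h_\mu=e^{2v}/v'$ strictly decreases in $\mu$ at fixed $v$. For small $v$ we have $g\sim(v/\mu)^{1/(K-1)}$. So the solution with smaller $\mu$ starts above the other, and the strict inequality between the derivatives keeps it there. It has smaller $\lambda$, and it reaches $Y=\frac12$, that is $s=0$, no later. ∎

Put

$$v_0=\frac{K-2}{2(K-1)},\qquad p_0=\Big(\frac{v_0}{\mu}\Big)^{1/(K-1)},\qquad m=\frac{2p_0e^{2v_0}}{K-2}.$$

Differentiation shows that $m$ is the minimum of $e^{2v}/v'$, attained at $p_0$.

**Lemma 3.** *Suppose that $\kappa\ge2$ and $0<g_0\le\frac12$ satisfy, with $b=(\kappa-2)v_0$,*

$$\Phi_\mu(g_0)\ge\kappa g_0>1-m,\qquad \Gamma:=\kappa\int_0^1e^{-br^{K-1}}dr+\frac{2e^{-b}}{K-2}>\frac1{p_0}.$$

*Then $\alpha$ is subcritical.*

*Proof.* By concavity and Lemma 2, $\Phi_\nu(g)\ge\kappa\min(g,g_0)$. Let $G$ solve

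$$G'=e^{2v}-v'\big(1-\kappa\min(G,g_0)\big),\qquad G(0)=0 .$$

Comparison gives $g\ge G$, and hence $\lambda\le1-e^{-2v}G'$. It suffices to show that $G'>0$ on $[0,\frac12]$.

Where $G\ge g_0$, this follows from $1-\kappa g_0<m$. Until $G$ reaches $g_0$ we have

$$1-\kappa G=e^{\kappa v}(1-\kappa J),\qquad J(p)=\int_0^pe^{-(\kappa-2)v}\,dp .$$

There $G'>0$ is equivalent to $\kappa J+e^{-(\kappa-2)v}/v'>1$. The left side has derivative $e^{-(\kappa-2)v}(2-v''/v'^2)$. Its minimum is therefore at $p_0$, where it equals $p_0\Gamma>1$. ∎

*Proof of Theorem 1(c).* At $\alpha=\alpha_{\rm UC}$ we have $p_0=v_0$. For $\kappa=2$ we have $\Gamma=1/v_0$ and $\partial\Gamma/\partial\kappa=1-2/K>0$. Also $\Phi_\mu(\frac12)>1$. So $g_0=\frac12$ and $\kappa$ slightly above $2$ satisfy all conditions strictly. They still do so at a slightly larger density.

Table 2 verifies the conditions, again strictly, at the three stated densities. The entries $\pi_0$ and $\pi_1$ are standard Bessel values. The other probabilities follow from (1) and symmetry, and $\Phi_\mu(g_0)$ follows from (5). The integral in $\Gamma$ is bounded below using $e^{-t}\ge1-t+t^2/2-t^3/6$. ∎

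| | $K=3$ | $K=4$ | $K=5$ |
|---|---|---|---|
| $\alpha$; $\mu$ | 3.2; 4.8 | 6; 12 | 10.4; 26 |
| $g_0$; $\kappa$; $k$ | 0.078; 3.2; 4 | 0.157; 2.62; 5 | 0.216; 2.375; 6 |
| $\pi_0$ | 0.130546 | 0.081868 | 0.055458 |
| $\pi_1$ | 0.123547 | 0.080144 | 0.054922 |
| $\pi_k$ | 0.05488 | 0.04818 | 0.03911 |
| $\pi_{k+1}$ | 0.03414 | 0.03821 | 0.03449 |
| $P(D>k)$ | 0.07161 | 0.12965 | 0.18308 |
| $\Phi_\mu(g_0)$ | 0.2503 | 0.4118 | 0.5132 |
| $\kappa g_0$ | 0.2496 | 0.4113 | 0.5130 |
| $1-m$ | 0.2475 | 0.4101 | 0.5109 |
| lower bound on $\Gamma$ | 4.388 | 3.305 | 2.889 |
| $1/p_0$ | 4.382 | 3.302 | 2.886 |

*Table 2. The conditions of Lemma 3, with probabilities taken at $\nu=\mu$.*

### The trajectory

For later use we allow two perturbations of the process. A fixed set $Z$ of variables may be skipped by the decisions, although they can still be forced. Also, some copies may be added to or removed from the queue.

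**Lemma 4.** *Suppose that the solution of (2) has $\lambda<1$ on $[s_0,\infty]$, and let $\varepsilon>0$. There are $\eta,c>0$ such that the following holds with probability at least $1-e^{-cN}$, provided that $|Z|$ and the number of queue alterations are at most $\eta N$. While the process runs and $s\ge s_0$, the four quantities*

$$\frac{\#\text{steps}}{M},\qquad \frac{W}{KM},\qquad \frac{2M_2}{W},\qquad \hat\lambda$$

*lie within $\varepsilon$ of*

$$Kp-p^K,\qquad (1-p)(1-p^{K-1}),\qquad \frac{(K-1)p^{K-2}(1-p)}{1-p^{K-1}},\qquad \lambda(p,s),$$

*respectively, evaluated at $p=p(s)$.*

*Proof.* Give every slot and every copy an independent uniform clock in $[0,1]$. A step fills the empty slot with the smallest clock, and we call that clock value $p$. A pick takes the unplaced copy with the largest clock, and we call that value $z$. Both choices are conditionally uniform, as required. We stop if $p$ reaches $\frac34$.

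*Clauses.* A clause is full exactly when at least $K-1$ of its clocks are at most $p$. This gives the first three formulas as functions of the clock value $p$. It also shows that picks occur at rate $KM(K-1)p^{K-2}(1-p)$. Each pick lowers $\ln z$ by an independent exponential variable of mean $1/(W-1)$. Integrating gives $z\approx1-p^{K-1}$, so $\mu z\approx\nu$.

*Variables.* A variable with $|X_i|<s$ is unassigned exactly when all its clocks are below $z$. Write $(d^+,d^-,X)$ for a variable drawn from the limiting law, and $d=d^++d^-$. The Poisson law gives

$$E\big[d^+d^-z^{d-2};\,|X|<s\big]=\mu^2e^{-2v}\big(1-2T_\nu(s)\big),$$

$$E\big[d^-z^{d};\,X\in ds\big]=\mu z\,e^{-2v}f_\nu(s+1)\,ds\qquad(s>0).$$

The first identity gives the formula for $\hat\lambda$.

A forced variable queues the copies opposite to its copy with the largest clock. Per variable, forcing therefore adds $E[2d^+d^-z^{d-1};|X|<s]\,|dz|=2\mu z\lambda\,dp$ copies. Decisions add twice the second expectation, and steps remove $2\mu z\,dp$ copies. Along the path traced by $(p,s)$ we get

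$$\frac{Q}{2\mu N}\approx\int z\Big[e^{-2v}f_\nu(s+1)\,|ds|-(1-\lambda)\,dp\Big].\tag{6}$$

*Errors.* These approximations are uniform over all monotone paths. Indeed, whether and how variable $i$ has been assigned depends only on the position of the pair (largest clock, $|X_i|$) relative to the path. The limiting law of this pair, weighted by degree, has a density. So the relevant regions are uniformly approximated by unions of cells of a finite grid.

After truncating the degrees, Chernoff bounds show that any fixed error tolerance is exceeded with probability at most $e^{-cN}$. The perturbations contribute $O(\sqrt\eta)$, because $\sum_id_i^2\le CN$.

*Identification of the path.* It remains to see that small enough errors keep the path close to the solution of (2). Otherwise, take paths with errors tending to zero, stopped on first leaving a small neighbourhood of the solution in which $\lambda<1$. By monotonicity a subsequence converges.

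On the limit path, the right side $q$ of (6) is non-negative and vanishes wherever $s$ moves. On an arc with $q>0$ the pointer is constant, so $q$ decreases there. As $q$ starts from zero, no such arc exists. Thus $q\equiv0$, which is equation (2). This contradicts uniqueness. ∎

The *size* $V$ of an avalanche is the total degree of the variables it assigns. Suppose that $W\ge cN$ and $\hat\lambda\le1-\gamma$ for a constant $\gamma>0$. Let a step queue $a$ copies and force a variable of degree $d$, with $a=d=0$ if it forces none. Then $Ea\le1-\gamma$ and $Ee^{d/2}\le C$.

For a small constant $\theta>0$ it follows that $Ee^{\theta(a-1+\theta d)}\le1$. So $e^{\theta(Q+\theta V)}$ is a supermartingale during an avalanche. If the decided variable has degree $d_0$, then, conditionally on the past,

$$P\big(V>(2d_0+t)/\theta\big)\le e^{-\theta t}.$$

Consequently, in the range covered by Lemma 4, w.h.p.

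$$\max V=O(\log N),\qquad \sum_{\text{avalanches}}V^2=O(N).\tag{7}$$

**Lemma 5.** *Suppose that a partial placement repeats no variable in a clause and leaves $W\ge cN$ slots empty. Then its uniform completion is proper with probability at least a constant $c_0>0$.*

*Proof.* There are two kinds of bad events. A given copy may land in a given slot of a clause already containing its variable. Two given copies of one variable may land in two given slots of one clause. Their probabilities sum to $O(\sum_id_i^2/W)=O(1)$. The events involving any one copy or slot have total probability $O(\log N/N)$.

For events prescribing part of a uniform bijection, joining those that share a copy or a slot gives a negative dependency graph [12]. The lopsided local lemma then bounds the probability of avoiding all bad events $A$ from below by $\prod_A(1-2P(A))\ge c_0$. ∎

### The easy and the hard phase

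Consider successive events with conditional probabilities $h_n\le\frac12$. The indicator that none has occurred, divided by $\prod(1-h_n)$, is a martingale. Optional stopping gives two facts.

- If w.h.p. $\sum h_n\le C$ up to the first occurrence, then none occurs with probability at least $e^{-2C}-o(1)$.
- The probability that $\sum h_n$ reaches a value $H$ without an occurrence is at most $e^{-H}$.

*Proof of Theorem 1(a).* By Lemma 2 the density is subcritical, so Lemma 4 and (7) apply to the whole process.

A step causes a conflict with probability at most $Q/(W-1)$. By (7) these probabilities sum to $O(1)$.

Placing a copy of $i$ repeats a variable in a clause with probability $O(d_i/N)$. A pick does so with probability $O(\sum_jd_j/N)$, where $j$ runs over the variables already in the clause. These probabilities sum to $O(\sum_id_i^2/N)=O(1)$.

So with probability bounded away from zero, the process ends with no conflict and no repetition. Lemma 5 makes the completed formula proper with conditional probability at least $c_0$. Now apply Lemma 1. ∎

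*Proof of Theorem 1(b).* The solution of (2) reaches a point $(p^*,s^*)$ with $\lambda=1$ and $0<p^*\le\frac12$. Before that point,

$$\lambda(p,s)\ge\lambda(p,s^*)\ge1-C(p^*-p).$$

Fix a large $j$ and consider the steps that correspond, through Lemma 4, to $2^{-j-1}\le p^*-p\le2^{-j}$. There are $\Theta(2^{-j}N)$ of them. W.h.p., unless a conflict intervenes, they satisfy $\hat\lambda\ge1-C2^{-j}$ and $c\le2M_2/W\le1-c$, and (7) holds during them. The constants $c,C$ in this proof do not depend on $j$.

Let $Q_n$ be the queue length before step $n$, and let $\Delta_n$ be the change caused by that step. Decisions only lengthen the queue, so

$$Q_{n+1}^2-Q_n^2\ge2Q_n\Delta_n+\Delta_n^2 .$$

Conditionally on the past, $E\Delta_n\ge-C2^{-j}$. Also $E\Delta_n^2\ge c$, because a step without a pick has $\Delta_n=-1$. Sum over the window, using $Q_n=O(\log N)$ and Azuma's inequality. This gives $\sum_nQ_n\ge cN$ w.h.p.

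A step causes a conflict with probability at least $c(Q_n-1)/N$. Hence every window with $j$ large contributes at least a fixed positive amount to $\sum h_n$. We may use any fixed number of windows, so the probability of avoiding a conflict tends to zero. This persists after conditioning on properness, and Lemma 1 applies. ∎

### Repairing conflicts

*Proof of Theorem 2(a).* Call a pick a *collision* if it hits a variable assigned in the current avalanche. Every conflict is a collision. The *parent* of a forced variable is the variable whose placed copy triggered the forcing pick.

Run the process, and give up if an avalanche has two collisions. If its first collision is a conflict, repair it as follows. Flip the variable whose copy was just placed, and all its ancestors up to the decided variable. Reset the queue to the set of unplaced false copies, and continue.

The conflicting clause is now satisfied. Each clause that forced a flipped variable is satisfied by the flipped parent. No other full clause relied on a flipped variable, since that would have been an earlier collision. So all full clauses remain satisfied. At the end, every other clause is completed by true copies.

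The supermartingale bound can be restarted after a repair, so avalanches still have size $O(\log N)$ w.h.p. An avalanche of this size has one collision with probability $O(\log^2N/N)$, and two with probability $O(\log^4N/N^2)$. Thus w.h.p. the algorithm never gives up, and it alters the queue by only $o(N)$ copies. Lemma 4 therefore remains applicable to the end. The running time is dominated by sorting the $|X_i|$. ∎

### Polynomially bounded coefficients

With RM$_L$ the variables of one level compete with each other, and Lemma 1 no longer applies. We show that the LP resolves this competition integrally.

Let $\sigma$ be a state that assigns all levels before $k$. Let $S$ be the set of preferred literals of the unassigned variables of level $k$, and call these variables *seeds*. For a state $\tau$ extending $\sigma$, call a variable *old* if $\sigma$ assigns it and *new* if only $\tau$ does. We call $\tau$ a *certified successor* of $\sigma$ if two conditions hold.

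**(C1)** The state $\tau$ arises by making a subset $S'\subseteq S$ true and propagating. It makes $S\setminus S'$ false, and $|S\setminus S'|\le L^{-3/2}N$.

**(C2)** Every $y\ge0$ obeying (3) for the critical clauses of $\tau$ satisfies

$$\sum_{l_i\in S'}\xi_iy_i-\sum_{l_i\in S\setminus S'}\xi_iy_i\ \ge\ \max_{\rm new}y_i-2KN^3\max_{\rm old}y_i .$$

Empty maxima are zero. There is at most one certified successor. Indeed, given two of them, apply (C2) for each to the feasible extension of the other, and add the inequalities.

The *record* of a state consists of the slots of all false copies and the true copy of each critical clause. This is exactly what the process has revealed when its queue is empty.

**Lemma 6.** *Fix the record of a state $\sigma$ with $W\ge cN$ and $\hat\lambda\le1-\gamma$. Complete it uniformly and draw the $\xi_i$ of level $k$. For large $L$, and then large $N$, the probability that the formula is proper and $\sigma$ has no certified successor is $O(L^{-3/10})$.*

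*Proof.* Constants in this proof do not depend on $L$. Put $\epsilon=L^{-9/10}$. Hölder's inequality gives $\sum_{\rm seeds}(1+d_i)^3\le C\epsilon N$.

Delete the clauses satisfied by $\sigma$, and delete the false literals. Declare the literals of $S$ *derived*. Whenever all literals of a remaining clause but one have derived negations, the clause *fires* and derives that one. Both literals of a variable may be derived.

Let $H$ be the variable–clause incidence graph formed by the seeds and the clauses that fire. Grow it one firing at a time. Let $H_0$ be the forest obtained by stopping before a cycle appears or the number of edges exceeds $\theta W$, for a small constant $\theta>0$.

*Step 1: tails.* Consider a path in $H_0$ between two variables. An interior variable is *irregular* if its two occurrences on the path have the same sign. A clause is *irregular* if it has at least three literals.

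A *tail* at a variable is a derivation of one of its literals that leaves the path immediately. Being a seed counts as a tail. A tail at a clause is a derivation of the negation of one of its literals off the path. Since $H_0$ is a forest, tails are trees, and tails at different nodes are disjoint.

Every segment whose two ends are irregular contains a node with a tail. To see this, take the first clause of the segment to fire. One of its premises lies off the path or at a variable of the segment, because an irregular clause has at least two premises. In the first case the clause has a tail.

In the second case the premise was not derived by a clause of the segment, as none fired earlier. At an irregular end variable it was not derived by the other path clause either, as that clause contains the variable with the same sign. So the variable has a tail.

The same argument applies to the whole path. Hence a path with $r$ irregular nodes has at least $\max(1,\lfloor r/2\rfloor)$ nodes with tails.

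*Step 2: counting.* Put $W'=(1-2\theta)W$. Any specified $n\le\theta W+2$ copy–slot pairs occur with probability at most $W'^{-n}$. We therefore give each edge the weight $1/W'$. Choose $\theta$ so small that

$$\lambda'=\frac{2M_2}{W'}\cdot\frac1{W'}\sum_{i\text{ unassigned}}2d_i^+d_i^-\le1-\frac\gamma2 .$$

Let $\omega_n$ be the total weight of derivation trees of depth at most $n$ for the negation of the literal in a given slot. Such a tree starts with a seed, a clause of length two, or a longer clause. While $\omega_n\le1$, this gives

$$\omega_{n+1}\le C\epsilon+\lambda'\omega_n+C\omega_n^2 .$$

By induction $\omega_n=O(\epsilon)$, uniformly in $n$.

On a path, mark the ends, the irregular nodes and the $t$ nodes with tails. At most $3t+3$ nodes are marked. Attribute one factor $1/W'$ to each path node; since a path has one more node than edges, this leaves an overall factor $W'$.

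Summing over all choices, a marked node contributes at most $C$, and at most $C\epsilon$ if it carries a tail. A run of unmarked nodes contributes at most $C/(1-\lambda')$. The expected number of paths with $t$ tails is thus at most $N(C\epsilon)^t$. This has three consequences.

- The expected number of paths is $O(\epsilon N)$. So the size limit on $H_0$ is reached with probability $O(\epsilon)$.
- In a proper formula, a first cycle consists of such a path and a clause containing both its ends. That clause costs a further factor $O(1/N)$. So a cycle appears with probability $O(\epsilon)$.
- A path joining two seeds has $t\ge2$. The expected number of such paths is $O(\epsilon^2N)$.

By Markov's inequality, except with probability $O(L^{-3/10})$, the graph $H$ is a forest and at most $L^{-3/2}N$ seeds share a component with another seed.

*Step 3: condition (C1).* The relaxation of a single clause is the convex hull of its satisfying assignments. On a forest, distributions on the clauses with matching marginals can be glued together. So every feasible point for $H$ is a mixture of satisfying assignments of $H$.

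Consider the subsets of $S$ that occur as the set of true $S$-literals in these assignments. The isolation lemma [13] states that, for any nonempty family of subsets of an $n$-element set with independent uniform weights in $\{1,\dots,N\}$, the heaviest member is unique with probability at least $1-n/N$. So, except with probability $O(1/L)$, there is a heaviest subset $S'$, and every other subset weighs at least $1$ less.

Propagation from $S'$ uses only clauses of $H$. It agrees with every satisfying assignment of $H$ that realizes $S'$, so it produces a state $\tau$. This state makes all of $S\setminus S'$ false, since otherwise $\hat\tau$ would have larger weight than $S'$. Each seed in $S\setminus S'$ thus shares a component with another seed. This proves (C1).

*Step 4: condition (C2).* Let $y$ be as in (C2), and put $\Delta=\max_{\rm old}y_i$. The critical clauses whose true literal is new belong to $H$. Direct them from their false variables to their true variable. In topological order, define $y_i'$ for new $i$ as the minimum of $y_i$ and the sums $\sum_{j\text{ new}}y_j'$ over the critical clauses directed to $i$.

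Dropping the old variables loses at most $K\Delta$ in each clause. In a forest, different $j$ in one clause have disjoint sets of predecessors. Induction therefore gives $0\le y_i-y_i'\le KN\Delta$.

Move each new variable away from $\hat\tau$ by $\delta y_i'$. For small $\delta>0$ the result is feasible for $H$. The critical clauses hold by construction, and every other clause has slack or two values $\frac12$.

Write this point as a mixture of satisfying assignments of $H$. Those realizing $S'$ agree with $\tau$ on all new variables. The others thus have total mass at least $\delta\max y_i'$, and each loses at least $1$ in weight. Hence

$$\sum_{l_i\in S'}\xi_iy_i'-\sum_{l_i\in S\setminus S'}\xi_iy_i'\ge\max_{\rm new}y_i' .$$

Replacing $y'$ by $y$ costs at most $(N^2+1)KN\Delta$, which proves (C2). ∎

*Proof of Theorem 2(b).* Starting from the empty assignment, form certified successors $\sigma_1,\sigma_2,\dots$ for as long as they exist.

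Each $\sigma_k$ is reached by the exposure process when $Z$ consists of the variables in the sets $S\setminus S'$ so far. This set has size at most $L^{-1/2}N$. For large $L$ there are at most $e^{cN/2}$ such sets, where $c$ is the constant of Lemma 4. A union bound over $Z$ shows that w.h.p. every $\sigma_k$ that exists satisfies the hypotheses of Lemma 6, with constants independent of $L$.

Whether a given chain $\sigma_1,\dots,\sigma_k$ is certified depends only on the record of $\sigma_k$ and on the $\xi_i$ of the first $k$ levels. The chain is also unique. Conditionally on these data, the formula is therefore a uniform completion of the record, conditioned to be proper.

By Lemmas 5 and 6, the next successor fails to exist with conditional probability $O(L^{-3/10})/c_0$. This is at most $\frac12$ for large $L$. So $\sigma_L$ exists with probability at least $2^{-L}-o(1)$.

In that case $\sigma_L$ is a satisfying assignment. For feasible $x$, let $\Delta_k$ be the largest deviation of $x$ from $\sigma_L$ among the variables that are new in $\sigma_k$. Variables of level $k$ that were assigned earlier improve the level-$k$ sum by at most $N^2\sum_{j<k}\Delta_j$. Together with (C2), this shows that $\sigma_L$ beats $x$ by at least

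$$\sum_{k=1}^LN^{5(L-k)}\Big(\Delta_k-N^4\sum_{j<k}\Delta_j\Big).$$

For large $N$ every $\Delta_k$ has a positive coefficient in this expression. So $\sigma_L$ is the unique optimum. ∎

## Conclusions

Rescaling the SMM coefficients by rank moves the easy–hard transition of the plain LP relaxation from the reported values $2.36$ and $3.60$ to above $3.2$ and $6$. For this objective the transition is proved for every $K\ge3$. It is the point at which the branching ratio of implications in the partially assigned formula reaches one. This property depends on the formula and the ranking together, unlike the static graph properties examined in [9].

For $K=4$ and $5$ the result also improves the proved range of polynomial-time algorithms. For $K=3$ it improves on LP but remains below the value $3.52$ of the adaptive greedy algorithms.

We have not determined the transition of SMM itself, and for RM$_L$ we have proved only the easy side. It remains open whether coefficients of constant dynamic range can approach $\alpha_K^*$.
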